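\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{prop}{Proposition}

\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\pv}{{\rm p.v.}}
\newcommand{\Fgot}{{\mathfrak F}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\fin}{\hfill$\Box$\medskip}
\newcommand{\dem}{\noindent{\bf Proof.\ }}

\title{An elementary proof of Wilton's approximate functional equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\sc Abstract}
\end{center}
\begin{quote}
{\footnotesize Balazard and Martin obtained an explicit form of Wilton's approximate functional equation for the partial sums of $\sum\tau(n)e^{2\pi inx}/n$. We prove their theorem by comparing two double sums row by row. Neither Vorono\"i's formula nor the functional equation of $\zeta$ is used. The argument saves one logarithm in their error term, and shows that the other is necessary.}
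\end{quote}

\begin{center}
{\sc Keywords}
\end{center}
\begin{quote}
{\footnotesize Divisor function, approximate functional equation, hyperbola method, fractional part\\ MSC classification: 11N37 (11L07)}
\end{quote}

\section{Introduction}

Let $\tau(n)$ be the number of divisors of $n$, and write $e(z)=e^{2\pi iz}$. Wilton \cite{W} determined in 1933 where the real and imaginary parts of the series $\sum\tau(n)e(nx)/n$ converge. His main tool concerns the quantities
\[
\psi(x,v)=\sum_{n\le v}\frac{\tau(n)}{n}e(nx),\qquad
R(x,v)=\psi(x,v)-x\,\overline{\psi(1/x,x^2v)}.
\]
He showed that, for $0<x\le1$ and $x^2v\ge 1$, the difference $R(x,v)$ is within $O\big((x^2v)^{-1/5}\big)$ of
\begin{equation}\label{Phi}
\Phi(x)=\Fgot(x)+\frac12\log^2\frac1x+\Big(\gamma-\log2\pi+\frac{\pi i}{2}\Big)\log\frac1x,
\end{equation}
where $\gamma$ is Euler's constant and $\Fgot$ is some continuous function on $[0,1]$.

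Balazard and Martin \cite{BM} expressed $\Fgot$ through the function
\[
A(x)=\int_0^\infty\{t\}\{xt\}\frac{dt}{t^2}\qquad(x\ge0)
\]
of B\'aez-Duarte, Balazard, Landreau and Saias \cite{BBLS}, in which $\{t\}$ is the fractional part of $t$. Put $\kappa=\log2\pi-\gamma$ and
\[
c_0=\frac{\pi^2}{24}-\frac12\log^22\pi+\frac12\gamma^2+\gamma\log2\pi+2\gamma_1,
\]
with $\gamma_1$ the Stieltjes constant of \eqref{stieltjes} below. From now on, $\Fgot$ is \emph{defined} for $x>0$ by
\begin{align}
\Re\Fgot(x)&=2x\cdot\pv\int_0^\infty A(t)\frac{x^2+t^2}{(t-x)(t+x)^2}\,\frac{dt}{t}
-x\Big(\frac12\log^2x-\kappa\log x-c_0\Big)-c_0,\label{ReF}\\
\Im\Fgot(x)&=\pi\Big(A(x)+\frac x2\log x-\frac{x+1}{2}\,\kappa\Big),\label{ImF}
\end{align}
where $\pv$ is the Cauchy principal value at $t=x$, and $\Phi$ is defined by \eqref{Phi}.

\begin{prop}[\cite{BM}, Proposition 2]\label{old}
The function $\Fgot$ is continuous on $(0,\infty)$ and has a finite limit at $0$. Given $K_1,K_2>0$, one has
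\[
R(x,v)=\Phi(x)+O_{K_1,K_2}\left(\frac{\log^2(2+x^2v)}{(x^2v)^{1/2}}\right)\qquad(0<x\le K_1,\ x^2v\ge K_2).
\]
\end{prop}

Our purpose is to give a short and elementary proof of this theorem, including the formulas for $\Fgot$. It comes out in the following slightly stronger form.

\begin{prop}\label{main}
The principal value in \eqref{ReF} exists for every $x>0$, and $\Fgot$ extends to a continuous function on $[0,\infty)$. Given $K>0$, one has
\begin{equation}\label{afe}
R(x,v)=\Phi(x)+O_K\left(\frac{\log(2+x^2v)}{(x^2v)^{1/2}}\right)\qquad(0<x\le K,\ v>0).
\end{equation}
\end{prop}

The earlier proofs known to us all depend on the functional equation of $\zeta$ or on Vorono\"i's summation formula. Wilton works with that formula and its Bessel kernels. The preprint \cite{BM13} treats the imaginary part by means of a symmetric version of it. In \cite{BM}, the Mellin--Plancherel theorem moves the problem to the critical line, where the functional equation of $\zeta$ is combined with Ingham's mean square theorem and with bounds for incomplete gamma functions. Formulas \eqref{ReF} and \eqref{ImF} are then derived from results of \cite{BBLS} and from the theory of the Hilbert transform.

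The saving of a logarithm is not in itself new. A transformation formula of Jutila \cite{J}, which continues Wilton's work and is restated in \cite[Theorem 1]{EH}, relates the sums $\sum\tau(n)e(nx)$ and $x^{-1}\sum\tau(n)e(-n/x)$ over corresponding dyadic ranges, with an error $O(v^{1/2}\log v)$. For $x\le1$ and $x^2v\ge2$, it implies our Proposition \ref{limit} by partial summation. It too rests on summation of Vorono\"i type, and we do not use it.

\smallskip

Our proof has two steps. In \S\ref{sec:afe} we write the two terms of $R(x,v)$ as double sums, with general terms $e(mnx)/mn$ and $x\,e(-kl/x)/kl$. Row $m$ of the first sum matters only if $mx$ is close to an integer $k$. Row $k$ of the second matters only if $k/x$ is close to an integer $m$. These are the same condition on the pair $(m,k)$, and the two rows so matched are approximated by almost the same integral. They therefore cancel, and $R(x,v)$ converges at the required rate as $v\to\infty$.

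In \S\ref{sec:F} we compute the limit. Euler's summation formula, applied on the imaginary axis, expresses $\sum\tau(n)e(nz)/n$ as the integral of $A$ against a rational kernel, plus elementary terms. Letting $z$ tend to the real axis gives \eqref{ReF} and \eqref{ImF} together. The function $\zeta$ appears only through three terms of its expansion at $1$, which serve to recognize the constant $c_0$.

The textbook facts that we quote are listed in \S\ref{sec:facts}, and \S\ref{sec:aux} proves two short estimates. The final \S\ref{sec:sharp}, which is not needed for Proposition \ref{main}, shows that the error term in \eqref{afe} is optimal.

\smallskip

Several of these ideas have precedents. Motohashi \cite{M} used Dirichlet's hyperbola method in place of Vorono\"i's formula for the approximate functional equation of $\zeta^2$. Oskolkov \cite{O} studied the convergence of Wilton's series as a double series. Proposition \ref{repr} is a counterpart in the upper half-plane of an identity of \cite{BBLS} between $A$ and $\sum(\{nx\}-\frac12)/n$, which was reproved by elementary means in \cite{BM13}. Comparing the values at $z$ and $-1/z$ is the principle behind period functions; see Bettin and Conrey \cite{BC} for the series $\sum\tau(n)e(nz)$.

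Throughout, $\|t\|$ is the distance from $t$ to the nearest integer, and $[Q]$ is $1$ or $0$ according as the statement $Q$ is true or false. Implied constants are absolute unless a subscript indicates otherwise.

\section{Review of some classical facts}\label{sec:facts}

\subsection{Two formulas of Euler}

If $M$ is a positive integer and $f$ is continuously differentiable on $[0,M]$, then
\begin{equation}\label{euler}
\sum_{m=1}^Mf(m)=\int_0^Mf(u)\,du+\int_0^M\{u\}f'(u)\,du.
\end{equation}
We also need the product
\begin{equation}\label{sinh}
\frac{\sinh\pi y}{\pi y}=\prod_{n\ge1}\Big(1+\frac{y^2}{n^2}\Big).
\end{equation}

\subsection{The constants $\gamma$ and $\gamma_1$}

These are defined by
\begin{equation}\label{stieltjes}
\sum_{m\le M}\frac1m=\log M+\gamma+o(1),\qquad
\sum_{m\le M}\frac{\log m}{m}=\frac12\log^2M+\gamma_1+o(1)
\end{equation}
as $M\to\infty$. Near $s=0$ one has
\[
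s\zeta(1+s)=1+\gamma s-\gamma_1s^2+O(s^3),\qquad
s\Gamma(s)=1-\gamma s+\Big(\frac{\gamma^2}2+\frac{\pi^2}{12}\Big)s^2+O(s^3),
\]
and hence
\begin{equation}\label{laurent}
\lim_{s\to0}\Big(\Gamma(s)\zeta(1+s)-\frac1{s^2}\Big)=\frac{\pi^2}{12}-\frac{\gamma^2}2-\gamma_1.
\end{equation}

\subsection{Abel's theorem}\label{abel}

We use it in Stolz's form (see \cite{Z}, Chapter III, \S1). If $\sum_{n\ge1}a_ne(nx)$ converges at a real point $x$, then its sum is the limit of $\sum_{n\ge1}a_ne(nz)$ as $z\to x$ non-tangentially in the half-plane $\Im z>0$.

\section{Auxiliary results}\label{sec:aux}

\subsection{Sums with a linear phase}

The following is the simplest case of van der Corput's comparison between sums and integrals.

\begin{prop}\label{linear}
For $0<a\le b$ and real $\delta$, we have
\begin{align}
\int_a^be(u\delta)\frac{du}{u}&\ll\frac1{a|\delta|}&&(\delta\ne0),\label{lin1}\\
\sum_{a<n\le b}\frac{e(n\delta)}{n}&=\int_a^be(u\delta)\frac{du}{u}+O\Big(\frac1a\Big)&&(|\delta|\le1/2).\label{lin2}
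\end{align}
\end{prop}
\dem
An integration by parts gives \eqref{lin1}. For \eqref{lin2}, note that $\int_{n-1}^ne(t\delta)\,dt=c\,e(n\delta)$, where $c=\int_{-1}^0e(t\delta)\,dt=1+O(|\delta|)$. Therefore
\[
r(u):=\sum_{1\le n\le u}e(n\delta)-\int_0^ue(t\delta)\,dt=(1-c)\sum_{1\le n\le u}e(n\delta)+O(1).
\]
The geometric sum is $O(1/|\delta|)$ when $\delta\neq0$, so $r(u)\ll1$ in all cases. The error in \eqref{lin2} equals $r(b)/b-r(a)/a+\int_a^br(u)u^{-2}du$, which is $O(1/a)$.\fin

\subsection{The function $A$}

A change of variable shows that $A(1/x)=A(x)/x$ for $x>0$. The only other property of $A$ that we need is the following.

\begin{prop}\label{holder}
For $x,h\ge0$, we have $0\le A(h)\le4\sqrt h$ and $|A(x+h)-A(x)|\le4\sqrt h$.
\end{prop}
\dem
We have $\int_0^\infty\{ht\}t^{-3/2}dt=c\sqrt h$, with $c=\int_0^\infty\{t\}t^{-3/2}dt\le4$. Since $\{t\}\le\sqrt t$, this gives $0\le A(h)\le c\sqrt h$. As $\{xt\}+\{ht\}-\{(x+h)t\}$ is nonnegative, it gives in the same way
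\[
0\le A(x)+A(h)-A(x+h)\le c\big(\sqrt x+\sqrt h-\sqrt{x+h}\,\big)\le c\sqrt h.
\]
Thus $A(x+h)-A(x)$ is the difference of two numbers in $[0,4\sqrt h\,]$.\fin

\section{Proof of the approximate functional equation}\label{sec:afe}

In this section $0<x\le K$ and $0<v<w\le2v$. We estimate $R(x,w)-R(x,v)$.

\subsection{Splitting the sums into rows}

For $t>0$, put
\[
a(t)=\max(t,v/t),\qquad b(t)=\max(t,w/t).
\]
The condition $a(t)<u\le b(t)$ says that $u>t$ and $v<tu\le w$. By the symmetry between a divisor and its complement,
\begin{align}
\psi(x,w)-\psi(x,v)&=2\sum_{1\le m<\sqrt w}S(m)+O(v^{-1/2}),\label{rows1}\\
x\,\overline{\psi(1/x,x^2w)}-x\,\overline{\psi(1/x,x^2v)}&=2\sum_{1\le k<x\sqrt w}S^*(k)+O(v^{-1/2}),\label{rows2}
\end{align}
where
\[
S(m)=\frac1m\sum_{a(m)<n\le b(m)}\frac{e(mnx)}{n},\qquad
S^*(k)=\frac xk\sum_{xa(k/x)<l\le xb(k/x)}\frac{e(-kl/x)}{l}.
\]
The errors come from the diagonals $m=n$ and $k=l$. The first has at most $\sqrt w$ terms, each of modulus less than $1/v$. The second has at most $x\sqrt w$ terms, each of modulus less than $1/(xv)$.

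Both kinds of row are approximated by the same function,
\[
J(t,\delta)=\frac1t\int_{a(t)}^{b(t)}e(u\delta)\frac{du}{u}.
\]
It vanishes for $t\ge\sqrt w$. Since $t\,a(t)\ge v$, the bound \eqref{lin1} gives
\begin{equation}\label{Jbound}
J(t,\delta)\ll\frac1{v|\delta|}\qquad(\delta\ne0).
\end{equation}
If $m,k$ are integers and $\delta=mx-k$, then $e(mnx)=e(n\delta)$ and $e(-kl/x)=e(l\delta/x)$. So \eqref{lin2}, followed in the second case by the substitution $u\mapsto xu$, yields
\begin{align}
S(m)&=J(m,\delta)+O(1/v)&&(m\ge1,\ |\delta|\le1/2),\label{S1}\\
S^*(k)&=J(k/x,\delta)+O\big(1/(xv)\big)&&(k\ge1,\ |\delta|\le x/2).\label{S2}
\end{align}

\subsection{Matching the rows}

Let $\eta=\frac12\min(1,x)$, and let $\Pcal$ be the set of pairs $(m,k)$ of positive integers with $|mx-k|<\eta$. In such a pair, $k$ is the integer nearest to $mx$ and $m$ is the integer nearest to $k/x$, so each coordinate determines the other. For $(m,k)\in\Pcal$, put
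\[
D(m,k)=J(m,mx-k)-J(k/x,mx-k).
\]

\begin{prop}\label{match}
We have
\[
R(x,w)-R(x,v)=2\sum_{(m,k)\in\Pcal}D(m,k)+O_K\big((x^2v)^{-1/2}\big).
\]
\end{prop}
\dem
For each $m$ in \eqref{rows1}, apply \eqref{S1} with $k$ an integer nearest to $mx$. If $|\delta|<\eta$, then $k>x-\eta>0$, so $(m,k)\in\Pcal$. Otherwise no pair of $\Pcal$ has first coordinate $m$, and $S(m)\ll1/(\eta v)$ by \eqref{Jbound}. Hence
\[
\sum_{1\le m<\sqrt w}S(m)=\sum_{(m,k)\in\Pcal}J(m,mx-k)+O\Big(\frac{\sqrt w}{\eta v}\Big).
\]
For each $k$ in \eqref{rows2}, apply \eqref{S2} with $m$ an integer nearest to $k/x$. If $|\delta|<\eta$, then $mx>1-\eta>0$, so $(m,k)\in\Pcal$. Otherwise no pair of $\Pcal$ has second coordinate $k$, and $S^*(k)\ll1/(\eta v)$. Hence
\[
\sum_{1\le k<x\sqrt w}S^*(k)=\sum_{(m,k)\in\Pcal}J(k/x,mx-k)+O\Big(\frac{x\sqrt w}{\eta v}\Big).
\]
Subtracting, and using $\eta\gg_Kx$, we obtain the result.\fin

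\begin{prop}\label{pair}
For $(m,k)\in\Pcal$, we have $D(m,k)\ll k^{-1}\sqrt{x/v}$. Moreover, $D(m,k)=0$ if $k\ge3x\sqrt v$.
\end{prop}
\dem
Write $t=k/x$ and $\delta=mx-k$. Then $|m-t|=|\delta|/x<1/2$, so $2t/3<m<2t$. If $t\ge3\sqrt v$, both $t$ and $m$ exceed $\sqrt w$, which proves the second assertion.

For the first, we may assume $\delta\ne0$, since otherwise $m=t$. Consider
\[
h(y)=yJ(y,\delta)=\int_{a(y)}^{b(y)}e(u\delta)\frac{du}{u}.
\]
We have $|h|\le\log2$, because $b\le2a$. Also $|h(m)-h(t)|\le2|\log(m/t)|$, because $\log a(y)$ and $\log b(y)$ are $1$-Lipschitz functions of $\log y$. It follows that
\[
D(m,k)=\frac{h(m)}{m}-\frac{h(t)}{t}\ll\frac{|m-t|}{t^2}=\frac{x|\delta|}{k^2}.
\]
On the other hand, $D(m,k)\ll1/(v|\delta|)$ by \eqref{Jbound}. The geometric mean of these two bounds is $k^{-1}\sqrt{x/v}$.\fin

\subsection{Passage to the limit}

\begin{prop}\label{limit}
The limit $R_\infty(x)=\lim_{v\to\infty}R(x,v)$ exists for every $x>0$, and
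\[
R(x,v)=R_\infty(x)+O_K\left(\frac{\log(2+x^2v)}{(x^2v)^{1/2}}\right)\qquad(0<x\le K,\ v>0).
\]
The function $R_\infty$ is right-continuous.
\end{prop}
\dem
Each $k$ occurs in at most one pair of $\Pcal$. For $v<w\le2v$, Propositions \ref{match} and \ref{pair} therefore give
\[
R(x,w)-R(x,v)\ll_K\frac1{(x^2v)^{1/2}}+\sqrt{\frac xv}\sum_{1\le k<3x\sqrt v}\frac1k\ll_K\frac{\log(2+x^2v)}{(x^2v)^{1/2}}.
\]
Replacing $v$ by $2^jv$ multiplies the last bound by at most $(j+1)2^{-j/2}$. Summing over $j\ge0$ proves both the convergence and the estimate. In particular, the convergence is locally uniform on $(0,\infty)$. For fixed $v$, the function $x\mapsto R(x,v)$ is right-continuous, because $x\mapsto\lfloor x^2v\rfloor$ is. The same then holds for $R_\infty$.\fin

It is thus enough to compute $R_\infty$ on a dense set. We choose one on which the two terms of $R(x,v)$ converge separately.

\begin{prop}\label{quadratic}
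If $x>0$ is a quadratic irrational, the series $\sum\tau(n)e(nx)/n$ converges.
\end{prop}
\dem
By Liouville's inequality $\|mx\|\gg_x1/m$, the points $0,x,\dots,Mx$ are at mutual distances $\gg_x1/M$ modulo $1$. Hence $\sum_{m=1}^M\|mx\|^{-1}\ll_xM\log 2M$. Now $S(m)\ll1/(v\|mx\|)$ by \eqref{Jbound} and \eqref{S1}, so \eqref{rows1} gives
\[
\psi(x,w)-\psi(x,v)\ll_xv^{-1/2}\log 2v\qquad(1\le v<w\le2v).
\]
This is summable over $v=2^j$.\fin

\section{Determination of the function $\Fgot(x)$}\label{sec:F}

For $\Im z>0$, put
\[
\Psi(z)=\sum_{n\ge1}\frac{\tau(n)}{n}e(nz)=-\sum_{m\ge1}\frac{\log\big(1-e(mz)\big)}{m}
\]
and
\[
P(z)=\frac12\log^2(-iz)+\kappa\log(-iz)+\frac{\pi^2}{8}-c_0,
\]
with principal logarithms. The function $P$ extends continuously to real $z\ne0$.

\subsection{An integral representation of $\Psi$}

\begin{prop}\label{repr}
For $\Im z>0$, we have
\begin{equation}\label{Psi}
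\Psi(z)=P(z)-2z^2\int_0^\infty A(t)\frac{t^2+z^2}{(t^2-z^2)^2}\,\frac{dt}{t}.
\end{equation}
\end{prop}
\dem
Since $0\le A(t)\le4\sqrt t$, both sides are holomorphic, and we may assume $z=iy$ with $y>0$. Let
\[
g(y)=\log\frac{2\pi y}{1-e^{-2\pi y}}=\pi y-\log\frac{\sinh\pi y}{\pi y}.
\]
The product \eqref{sinh} and the identities
\[
\pi y=\int_0^\infty\frac{2y^2}{t^2+y^2}\,dt,\qquad
\log\Big(1+\frac{y^2}{n^2}\Big)=\int_n^\infty\frac{2y^2}{t^2+y^2}\,\frac{dt}{t}
\]
show that
\begin{equation}\label{g}
g(y)=\int_0^\infty\{t\}\frac{2y^2}{t^2+y^2}\,\frac{dt}{t}.
\end{equation}
Fix $y$ and write $\lambda=\log2\pi y$. The function $f(u)=g(uy)/u$ is smooth on $[0,\infty)$, as $g$ is analytic at $0$ and vanishes there. We apply \eqref{euler} to $f$, and let $M\to\infty$ in each of the three terms.

\smallskip

\emph{The sum.} By \eqref{stieltjes},
\[
\sum_{m=1}^Mf(m)=\Psi(iy)+\lambda(\log M+\gamma)+\frac12\log^2M+\gamma_1+o(1).
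\]

\emph{The first integral.} We have
\[
\int_0^Mf(u)\,du=\int_0^{2\pi My}\log\Big(\frac{r}{1-e^{-r}}\Big)\frac{dr}{r}=\frac12(\lambda+\log M)^2+C+o(1),
\]
where $C$ is the value at $s=0$ of
\[
\int_0^\infty\Big([r<1]\log r-\log(1-e^{-r})\Big)r^{s-1}dr.
\]
This integral is continuous for $s\ge0$. For $s>0$ it equals $\Gamma(s)\zeta(1+s)-1/s^2$, as one sees by writing $-\log(1-e^{-r})=\sum e^{-nr}/n$. So $C=\pi^2/12-\gamma^2/2-\gamma_1$, by \eqref{laurent}.

\smallskip

\emph{The second integral.} We express $f(u)$ by \eqref{g}, differentiate under the integral sign, and replace $t$ by $ut$. For $u>0$ this gives
\[
f'(u)=2y^2\int_0^\infty\{t\}\frac{t^2-u^2y^2}{(t^2+u^2y^2)^2}\,\frac{dt}{t}
=\frac{2y^2}{u^2}\int_0^\infty\{ut\}\frac{t^2-y^2}{(t^2+y^2)^2}\,\frac{dt}{t}.
\]
Therefore
\[
\int_0^\infty\{u\}f'(u)\,du=2y^2\int_0^\infty A(t)\frac{t^2-y^2}{(t^2+y^2)^2}\,\frac{dt}{t},
\]
the double integral being absolutely convergent because $A(t)\le4\sqrt t$. This is the integral term of \eqref{Psi} at $z=iy$.

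\smallskip

In \eqref{euler} the terms containing $\log M$ cancel, and $\Psi(iy)$ equals this integral term plus
\[
\frac{\lambda^2}{2}-\gamma\lambda+\frac{\pi^2}{12}-\frac{\gamma^2}{2}-2\gamma_1
=\frac12\log^2y+\kappa\log y+\frac{\pi^2}{8}-c_0,
\]
which is $P(iy)$.\fin

Now write \eqref{Psi} at the point $-1/z$, change $t$ into $1/t$, and use $A(1/t)=A(t)/t$:
\[
z\Psi(-1/z)=zP(-1/z)-2z\int_0^\infty tA(t)\frac{t^2+z^2}{(t^2-z^2)^2}\,\frac{dt}{t}.
\]
When this is subtracted from \eqref{Psi}, a factor $t-z$ cancels, and the kernel of \eqref{ReF} appears:
\begin{equation}\label{period}
\Psi(z)-z\Psi(-1/z)=P(z)-zP(-1/z)+\int_0^\infty A(t)N(z,t)\,dt,
\end{equation}
where
\begin{equation}\label{kernel}
N(z,t)=\frac{2z(t^2+z^2)}{t(t-z)(t+z)^2}=\frac1{t-z}+\frac1{t+z}+\frac{2z}{(t+z)^2}-\frac2t.
\end{equation}

\subsection{Boundary values}

The next proof is the usual one for the Sokhotski--Plemelj formula, arranged so as to include $x=0$.

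\begin{prop}\label{boundary}
The principal value in \eqref{ReF} exists for every $x>0$, and $\Fgot$ extends to a continuous function on $[0,\infty)$. For $x>0$ and $z=x(1+i\eps)$, we have
\[
\Psi(z)-z\Psi(-1/z)\to\Phi(x)\qquad(\eps\to0^+).
\]
\end{prop}
\dem
For $x\ge0$, $0\le\eps\le1$ and $\omega=1+i\eps$, put
\[
G(x,\eps)=\int_0^\infty\Big(A(xu)N(\omega,u)-A(x)\frac{[u<2]}{u-\omega}\Big)du.
\]
By \eqref{kernel}, we have $N(\omega,u)=1/(u-\omega)+O(1/u)$ for $u<2$, and $N(\omega,u)\ll u^{-2}$ for $u\ge2$. Since $|u-\omega|\ge|u-1|$, Proposition \ref{holder} shows that the integrand is
\[
\ll\sqrt x\,\Big([u<2]\big(|u-1|^{-1/2}+u^{-1/2}\big)+[u\ge2]\,u^{-3/2}\Big).
\]
By dominated convergence, $G$ is continuous on $[0,\infty)\times[0,1]$.

Let $x>0$. The kernel $N$ is homogeneous of degree $-1$, and $\pv\int_0^2du/(u-1)=0$. The substitution $t=xu$ thus shows that $\pv\int_0^\infty A(t)N(x,t)\,dt$ exists and equals $G(x,0)$. This is the first term of \eqref{ReF}. The other terms of \eqref{ReF} and \eqref{ImF} also extend continuously to $[0,\infty)$, which proves the assertions about $\Fgot$.

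For $z=x\omega$ and $\eps\to0^+$, the same substitution gives
\[
\int_0^\infty A(t)N(z,t)\,dt=G(x,\eps)+A(x)\int_0^2\frac{du}{u-\omega}\ \to\ G(x,0)+i\pi A(x),
\]
since the last integral equals $2i\arctan(1/\eps)$. Finally, $\log(-ix)=\log x-i\pi/2=-\log(i/x)$, so that
\begin{align*}
P(x)&=\frac12\log^2x+\Big(\kappa-\frac{i\pi}2\Big)\log x-c_0-\frac{i\pi\kappa}{2},\\
-xP(-1/x)&=-x\Big(\frac12\log^2x-\kappa\log x-c_0\Big)+\frac{i\pi x}{2}(\log x-\kappa).
\end{align*}
By \eqref{Phi}, \eqref{ReF} and \eqref{ImF}, these two expressions and $G(x,0)+i\pi A(x)$ add up to $\Phi(x)$. The result follows from \eqref{period}.\fin

\subsection{End of the proof of Proposition \ref{main}}

Let $x>0$ be a quadratic irrational. So is $1/x$, and by Proposition \ref{quadratic} and conjugation, the series defining $\Psi$ converges at $x$ and at $-1/x$. As $\eps\to0^+$, the points
\[
z=x(1+i\eps)\qquad\text{and}\qquad-\frac1z=-\frac1x+\frac{i\eps}{x}+O_x(\eps^2)
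\]
tend non-tangentially to $x$ and $-1/x$. Abel's theorem (\S\ref{abel}) and Proposition \ref{boundary} give
\[
R_\infty(x)=\lim_{\eps\to0^+}\big(\Psi(z)-z\Psi(-1/z)\big)=\Phi(x).
\]
The quadratic irrationals are dense, and both $R_\infty$ and $\Phi$ are right-continuous. Hence $R_\infty=\Phi$ on $(0,\infty)$, and the estimate of Proposition \ref{limit} is \eqref{afe}. The assertions about $\Fgot$ were proved in Proposition \ref{boundary}.\fin

\section{Optimality of the error term}\label{sec:sharp}

Ernvall-Hyt\"onen \cite{EH} notes that the error term in Jutila's formula is sharp, by an example near a rational number of large denominator. For \eqref{afe}, Proposition \ref{match} provides an example near $x=1$.

\begin{prop}
Let $x=1-1/(2\sqrt v)$ and $w=v+\sqrt v$. Then
\[
|R(x,w)-R(x,v)|\sim\frac{2\sqrt2}{\pi}\,\frac{\log v}{\sqrt v}\qquad(v\to\infty).
\]
Consequently, the error in \eqref{afe} is not $o\big((x^2v)^{-1/2}\log(x^2v)\big)$ as $x^2v\to\infty$, uniformly for $0<x\le1$.
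\end{prop}
\dem
Let $v\ge1$ and $\theta=1-x$. If $1\le k<x\sqrt v$, then $|kx-k|=k\theta<x/2=\eta$, so $(k,k)\in\Pcal$. Both $k$ and $k/x$ are less than $\sqrt v$, and for $t<\sqrt v$ we have $J(t,\delta)=t^{-1}\int_v^we(u\delta/t)\,du/u$. Hence $D(k,k)=E/k$, where
\[
E=\int_v^we(-\theta u)\big(1-x\,e(\theta^2u)\big)\frac{du}{u}.
\]
In this integral $\theta^2u=1/4+O(v^{-1/2})$, so
\[
E=\frac{1-i}{v}\int_v^we(-\theta u)\,du+O(1/v).
\]
As $\theta(w-v)=1/2$, the last integral has modulus $1/(\pi\theta)=2\sqrt v/\pi$. By Proposition \ref{pair}, the pairs with $k\ge x\sqrt v$ contribute $O(v^{-1/2})$. Proposition \ref{match} now gives $R(x,w)-R(x,v)=E\log v+O(v^{-1/2})$, with $|E|\sim2\sqrt2/(\pi\sqrt v)$. The second assertion follows, since $x^2v\sim x^2w\sim v$.\fin

\end{document}
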